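\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[pdfpagemode=UseNone,pdfstartview=FitH]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\Hn}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\int_{\R^N}}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Inverse iteration for critical equations with a superposition of Hartree-type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

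\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the multiplicity theorems of Marinho and Perera for critical
equations in $\R^N$ with a superposition of Hartree-type terms. We maximize the energy
along the orbits of the natural scaling and show, by the arithmetic--geometric mean
inequality, that one step of inverse iteration does not increase this maximum. That step
takes the place of the deformation lemma in the Lusternik--Schnirelmann argument. The proof
needs no regularity theory, Pohozaev identity, uniform convexity or pseudo-index. It also
removes the upper bound $N/(N-2)$ previously imposed on the Hartree exponents, which is new
even for a single Hartree term.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

The zero-mass Schr\"odinger--Poisson--Slater equation
\begin{equation}\label{sps}
-\Delta u+\left(\frac{1}{4\pi|x|}\star u^2\right)u=f(u)\quad\text{in }\R^3
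\end{equation}
comes from mean-field models for systems of electrons. For pure powers $f$ it was studied by
Ruiz \cite{Ru10} and by Ianni and Ruiz \cite{IR}, who observed that the case
$f(u)=\lambda|u|u$ is scale invariant and behaves as an eigenvalue problem. Mercuri and
Perera \cite{MePe} built a critical point theory around this invariance and obtained multiple
solutions when $f$ has critical growth. Their results were carried over to general Riesz
potentials by Marinho, Mercuri and Perera \cite{MMP}, in the Coulomb--Sobolev spaces of
Mercuri, Moroz and Van Schaftingen \cite{MMV}. Perera \cite{Pe} has applied the same scheme
to a related family of radial nonlocal operators.

Marinho and Perera \cite{MaPe} treated a whole superposition of Hartree terms, namely
\begin{equation}\label{eq}
-\Delta u+\int_{(0,N)}\big(I_\beta\star|u|^{q(\beta)}\big)|u|^{q(\beta)-2}u\,d\mu(\beta)
=\lambda|u|^{p-2}u+\eta|u|^{r-2}u+|u|^{2^*-2}u
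\end{equation}
in $\R^N$. Here $\lambda\in\R$, $\eta\geq0$, $p<r<2^*$, and, for a parameter $\gamma>0$,
\[
q(\beta)=1+\frac{\beta+2}{2\gamma},\qquad p=2+\frac2\gamma,\qquad 2^*=\frac{2N}{N-2}.
\]
(The exponent $p$ is called $q_\gamma$ in \cite{MaPe}.) The Riesz potentials are
\[
I_\beta(x)=A_\beta|x|^{\beta-N},\qquad
A_\beta=\frac{\Gamma(\frac{N-\beta}2)}{\Gamma(\frac\beta2)\pi^{N/2}2^\beta}.
\]
The purpose of this paper is to prove their multiplicity theorems in a simpler way, under
the following hypotheses.

\medskip
\noindent{\bf Standing assumptions.}
\begin{enumerate}[label=$(A_{\arabic*})$]
\item\label{A1} $N\geq3$, and $\mu$ is a finite positive Borel measure concentrated on an
interval $[a,b]\subset(0,N)$;
\item\label{A2} $\gamma>\frac{N-2}{2}$, that is, $p<2^*$;
\item\label{A3} $\mu\big((1,N)\big)>0$, that is, the support of $\mu$ meets $(1,N)$.
\end{enumerate}

We use the functional setting of \cite{MaPe}. Write $|\cdot|_\ell$ for the norm of
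$L^\ell=L^\ell(\R^N)$, let $\D^{1,2}=\set{u\in L^{2^*}:\nabla u\in L^2}$, and put
\begin{gather*}
\rho_\beta(u)=\om\big(I_\beta\star|u|^{q(\beta)}\big)|u|^{q(\beta)}dx,\qquad
\Hn(u)=\int_{(0,N)}\frac{\rho_\beta(u)}{2q(\beta)}\,d\mu(\beta),\\
\I(u)=\frac12|\nabla u|_2^2+\Hn(u),\qquad F_\ell(u)=\frac1\ell\,|u|_\ell^\ell.
\end{gather*}
The {\sl superposed Coulomb--Sobolev space} is $\X=\set{u\in\D^{1,2}:\Hn(u)<\infty}$, with
the norm
\[
\|u\|=|\nabla u|_2+\inf\set{\xi>0:\int_{(0,N)}\rho_\beta(u/\xi)\,d\mu(\beta)\leq1},
\]
and $W$ is its subspace of radial functions. By a {\sl radial solution} we mean a function
$u\in W$ that satisfies \eqref{eq} weakly against every $v\in\X$, radial or not. Its energy is
\[
\Phi(u)=\I(u)-\lambda F_p(u)-\eta F_r(u)-F_{2^*}(u).
\]

\begin{theorem}\label{th1}
Assume \ref{A1}--\ref{A3} and fix $r\in(p,2^*)$, $\lambda\in\R$ and $m\geq1$. There is
$\eta_m>0$ such that, whenever $\eta>\eta_m$, equation \eqref{eq} has at least $m$ distinct
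pairs $\pm u$ of nontrivial radial solutions with positive energy.
\end{theorem}

The second result concerns the Brezis--Nirenberg case $\eta=0$. Let
$\M=\set{u\in W:\I(u)=1}$, and let $i$ be the $\mathbb Z_2$-cohomological index of Fadell and
Rabinowitz \cite{FR}. The radial eigenvalues of \cite{MaPe} are the numbers
\begin{equation}\label{lambdak}
\lambda_k=\inf\set{\sup_{u\in M}\frac1{F_p(u)}:M\subset\M\text{ symmetric},\ i(M)\geq k},
\qquad k\geq1.
\end{equation}

\begin{theorem}\label{th2}
Assume \ref{A1}--\ref{A3}, let $\eta=0$, and suppose that
$\lambda_k=\dots=\lambda_{k+m-1}$ for some $k,m\geq1$. There is $\delta_k>0$ such that,
whenever $\lambda_k-\delta_k<\lambda<\lambda_k$, equation \eqref{eq} has at least $m$ distinct
pairs of nontrivial radial solutions with positive energy.
\end{theorem}

\begin{remark}[On the assumptions]
Theorems \ref{th1} and \ref{th2} contain \cite[Theorems 1.4 and 1.6]{MaPe}, and hence the
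corollaries drawn there for $\mu=\sum_jc_j\delta_{\beta_j}$. In \cite{MaPe} it is assumed that
$\gamma>(N-2)(b+2)/4$, or equivalently $q(b)<N/(N-2)$. Our assumption \ref{A2} is weaker: it
only says that the interval $(p,2^*)$ is not empty.
\end{remark}

For a single Hartree term the same upper bound appears in \cite{MMP}, where the authors
express the hope of relaxing it. Taking $\mu=\delta_\alpha$ and
$\gamma=(\alpha+2)/(2q-2)$ gives the following.

\begin{corollary}
Let $N\geq3$, $1<\alpha<N$, $1<q<\frac{N+\alpha}{N-2}$ and $p=\frac{2(2q+\alpha)}{2+\alpha}$.
Then the conclusions of Theorems \ref{th1} and \ref{th2} hold for
\[
-\Delta u+(I_\alpha\star|u|^q)|u|^{q-2}u=\lambda|u|^{p-2}u+\eta|u|^{r-2}u+|u|^{2^*-2}u
\quad\text{in }\R^N.
\]
\end{corollary}

The proof in \cite{MaPe} establishes the density of test functions in $\X$, uniform convexity,
the $C^1$ property of $\Hn$, the weak continuity of $\Hn'$, the regularity of solutions and a
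Pohozaev identity. It then applies the eigenvalue theory and the pseudo-index theorem of
\cite{MePe}, and it relies on the embedding theorems of \cite{MMV}. We use none of these.
Beyond standard real analysis, including the Sobolev and Rellich theorems, we only quote the
semigroup property of the Riesz potentials and the three basic properties of the index in
Proposition \ref{index}.

The idea is as follows. Let $u_t$ be the scaling for which $\I(u_t)=t\,\I(u)$, and let
$E(u)=\max_{t\geq0}\Phi(u_t)$. Freeze the right-hand side of \eqref{eq} at the point of the
orbit where this maximum is attained, and solve the resulting convex problem. This defines an
odd continuous map $T$ with $E(Tu)\leq E(u)$, and equality at a positive level produces a
solution. The classical counting argument then runs with $T$ in place of a deformation.

Several ingredients have a history. Maximization along a scaling was used for
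Schr\"odinger--Poisson equations by Ruiz \cite{Ru06}, and it underlies the scaled Nehari
manifold of Perera and Silva \cite{PS}; in those works a Pohozaev identity shows that the
constraint is natural. Building that identity into the minimax scheme instead goes back to
Jeanjean \cite{Je}; see \cite{Ik} for a deformation lemma of this kind. Freezing the concave
part of a functional is the basic step of difference-of-convex programming \cite{PL}, and it
is known that nonlinear inverse iteration decreases homogeneous Rayleigh quotients
\cite{HB,HL}. Degiovanni and Lancelotti \cite{DL} applied the inverse $p$-Laplacian to a
sublevel set in order to regularize it without lowering its index. The estimates of Section
\ref{sec3} are versions of the Strauss-type bounds and the one-sided Brezis--Lieb lemma of
\cite{MMV}; dyadic annuli are used for a similar purpose in \cite{Pe}. Our contribution is
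the descent inequality for $E$ in Lemma \ref{descent} and its use in place of the deformation
lemma.

\section{Index and descent maps}\label{sec2}

In this section $W$ is any normed space, and the index is defined on the symmetric subsets of
$W\setminus\set0$. We need the following facts.

\begin{proposition}[Fadell and Rabinowitz \cite{FR}]\label{index}
The index takes values in $\set{0,1,\dots,\infty}$, vanishes on the empty set, and satisfies:
\begin{enumerate}[label=$(i_{\arabic*})$]
\item\label{i1} if there is an odd continuous map $A\to B$, then $i(A)\leq i(B)$;
\item\label{i2} if $A$ and $B$ are closed, then $i(A\cup B)\leq i(A)+i(B)$;
\item\label{i3} the unit sphere $S^{n-1}$ of an $n$-dimensional space has index $n$.
\end{enumerate}
\end{proposition}

Let $\M\subset W\setminus\set0$ be closed and symmetric, and let $E:\M\to[0,\infty)$ be even
and continuous. Set
\begin{equation}\label{cj}
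E^c=\set{u\in\M:E(u)\leq c},\qquad c_j=\inf\set{c:i(E^c)\geq j}.
\end{equation}
The next statement is the usual Lusternik--Schnirelmann count, written for a single map.

\begin{proposition}\label{LS}
Let $D:\M\to\M$ be odd and continuous, with $E(Du)\leq E(u)$ for all $u$. Suppose that
$0<c_k\leq c_{k+m-1}<\infty$ and that, for each $c\in[c_k,c_{k+m-1}]$, every sequence with
$E(u_n)\to c$ and $E(Du_n)\to c$ has a convergent subsequence. Then there are at least $m$
distinct pairs $\pm u\in\M$ with $E(Du)=E(u)\in[c_k,c_{k+m-1}]$.
\end{proposition}

\begin{proof}
Let $K_c=\set{u\in\M:E(Du)=E(u)=c}$. It suffices to show that $K_c$ contains at least $l$
pairs whenever $c=c_j=\dots=c_{j+l-1}\in[c_k,c_{k+m-1}]$. We may assume that $K_c$ consists
of finitely many pairs, say $\nu\geq0$ of them. Let $U$ be the union of open balls in $\M$ of
a common small radius centered at the points of $K_c$. Two disjoint antipodal closed balls
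admit an odd continuous map to $S^0$, so $i(\overline U)\leq\nu$ by \ref{i1}--\ref{i3}.

For some $\eps>0$, the map $D$ sends $E^{c+\eps}\setminus U$ into $E^{c-\eps}$. Otherwise
there would be $u_n\notin U$ with $c-1/n<E(Du_n)\leq E(u_n)\leq c+1/n$, and a subsequence would
converge to a point of $K_c\setminus U=\emptyset$. Therefore
\[
j+l-1\leq i(E^{c+\eps})\leq i(E^{c+\eps}\setminus U)+i(\overline U)
\leq i(E^{c-\eps})+\nu\leq j-1+\nu.\qedhere
\]
\end{proof}

\section{Superposed Coulomb--Sobolev spaces}\label{sec3}

We return to the spaces of the introduction. The letter $C$ denotes positive constants that
may change from line to line.

\subsection{The energy and the norm}

The semigroup property $I_\beta=I_{\beta/2}\star I_{\beta/2}$ \cite[Chapter V, \S1]{St} gives
\begin{equation}\label{square}
\rho_\beta(u)=\om\big(I_{\beta/2}\star|u|^{q(\beta)}\big)^2dx.
\end{equation}
Hence $\Hn$ is convex and $\I$ is strictly convex. Since $1<q(\beta)\leq q(b)$ on $[a,b]$,
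\begin{equation}\label{homog}
\xi^2\,\I(u)\leq\I(\xi u)\leq\xi^{2q(b)}\I(u)\qquad\text{for }\xi\geq1.
\end{equation}
The same bounds hold for $\int\rho_\beta\,d\mu$, which is comparable with $\Hn$. So $\I$ lies
between two positive constants on the unit sphere of $\X$, and \eqref{homog} yields
\begin{equation}\label{norm}
C^{-1}\min\set{\|u\|^2,\|u\|^{2q(b)}}\leq\I(u)\leq C\max\set{\|u\|^2,\|u\|^{2q(b)}}.
\end{equation}
Thus a set is bounded if and only if $\I$ is bounded on it, and $u_n\to0$ if and only if
$\I(u_n)\to0$. Being convex and bounded on bounded sets, $\I$ is continuous. Note also that
$C_c^\infty(\R^N)\subset\X$, because $\rho_\beta(\varphi)$ is bounded on $[a,b]$ for each test
function $\varphi$.

\subsection{Compactness}

Let $\Omega_R=\set{x:R\leq|x|<2R}$.

\begin{lemma}\label{radial}
Fix $\beta\in(0,N)$, and put $q=q(\beta)$ and $\sigma=\frac{3N+\beta-4}{2(q+2)}$. If
$u\in\D^{1,2}$ is radial and $|\nabla u|_2+\rho_\beta(u)\leq M$, then for all $R>0$ and
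$\ell\geq q$,
\[
|u(x)|\leq C|x|^{-\sigma},\qquad
\int_{\Omega_R}|u|^\ell dx\leq CR^{\frac{N-\beta}2-\sigma(\ell-q)},
\]
where $C$ does not depend on $u$ or $R$.
\end{lemma}

\begin{proof}
Since $|x-y|\leq4R$ for $x,y\in\Omega_R$, we have
\[
A_\beta(4R)^{\beta-N}\Big(\int_{\Omega_R}|u|^qdx\Big)^2\leq\rho_\beta(u),
\]
which is the second bound for $\ell=q$. The profile of $u$ is locally absolutely continuous on
$(0,\infty)$ and tends to zero along some sequence of radii going to infinity. We integrate
the derivative of $|u|^{1+q/2}$ from $R=|x|$ to infinity, and apply the Cauchy--Schwarz
inequality on each $\Omega_{2^jR}$:
\begin{align*}
|u(x)|^{1+q/2}&\leq C\int_{|y|\geq R}|u|^{q/2}|\nabla u|\,|y|^{1-N}dy\\
&\leq C\sum_{j\geq0}(2^jR)^{1-N+\frac{N-\beta}4}\leq CR^{-\frac{3N+\beta-4}4}.
\end{align*}
This is the first bound. The second follows for $\ell>q$ from $|u|^\ell=|u|^{\ell-q}|u|^q$.
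\end{proof}

\begin{proposition}\label{compact}
Every bounded sequence in $W$ has a subsequence $(u_n)$ that converges to some $u\in W$ almost
everywhere, weakly in $\D^{1,2}$, and strongly in $L^\ell$ for $p\leq\ell<2^*$. Moreover, with
$w_n=u_n-u$,
\begin{equation}\label{BL}
\I(u_n)\geq\I(u)+\tfrac12|\nabla w_n|_2^2+2\Hn(w_n/2)+o(1).
\end{equation}
In particular, $u_n\to u$ in $W$ if $\limsup\I(u_n)\leq\I(u)$.
\end{proposition}

\begin{proof}
By Fatou's lemma, $\liminf\rho_\beta(u_n)<\infty$ for $\mu$-almost every $\beta$. By \ref{A3}
we can therefore fix $\beta>1$ and a subsequence along which $\rho_\beta(u_n)$ is bounded. For
this $\beta$, in the notation of Lemma \ref{radial}, we have $p>q$ by \ref{A2}, and a
computation gives
\[
\frac{N-\beta}2-\sigma(p-q)=-\frac{2(2\gamma+2-N)(\beta-1)}{6\gamma+\beta+2}<0.
\]
Summing the second bound of the lemma over dyadic annuli, we find that
$\sup_n\int_{|x|\geq R}|u_n|^\ell dx\to0$ as $R\to\infty$, for each $\ell\geq p$. Together with
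Rellich's theorem, this gives a subsequence converging in the stated senses to a radial
$u\in\D^{1,2}$. By Fatou's lemma, $\Hn(u)<\infty$.

To prove \eqref{BL}, define for nonnegative functions $f(x,\beta)$
\[
\En(f)=\int_{(0,N)}\frac1{2q(\beta)}\om\big(I_{\beta/2}\star f(\cdot,\beta)\big)^2dx\,d\mu(\beta).
\]
This functional is convex and satisfies $\En(f+g)\geq\En(f)+\En(g)$. With $q=q(\beta)$ now
variable, the functions $h_n=\frac12(|u_n|^q+|u|^q)-|w_n/2|^q$ are nonnegative and tend to
$|u|^q$ almost everywhere. So, by \eqref{square} and Fatou's lemma,
\begin{align*}
\tfrac12\big(\Hn(u_n)+\Hn(u)\big)&\geq\En\big(h_n+|w_n/2|^q\big)
\geq\En(h_n)+\Hn(w_n/2)\\
&\geq\Hn(u)+\Hn(w_n/2)+o(1).
\end{align*}
Combining this with $|\nabla u_n|_2^2=|\nabla u|_2^2+|\nabla w_n|_2^2+o(1)$ gives \eqref{BL}.
The last assertion follows from \eqref{BL} and \eqref{norm}.
\end{proof}

In particular, $W$ is embedded in $L^\ell$ compactly for $p\leq\ell<2^*$, and continuously for
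$p\leq\ell\leq2^*$.

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec4}

\subsection{The scaling and the eigenvalues}

Put $s=2\gamma+2-N>0$. We parametrize the scaling as
\[
u_t(x)=t^{\gamma/s}u(t^{1/s}x)\quad(t>0),\qquad u_0=0.
\]
Since $2\gamma q(\beta)=2\gamma+\beta+2$, a change of variables shows that
\begin{equation}\label{scaling}
\I(u_t)=t\,\I(u),\qquad F_\ell(u_t)=t^{1+\theta_\ell}F_\ell(u),\qquad
\theta_\ell=\frac{\gamma(\ell-p)}s.
\end{equation}
Here $\theta_p=0$ and $\theta_{2^*}=\frac2{N-2}$. As $\theta_\ell$ is affine in $\ell$, it
follows that $0\leq\theta_\ell\leq\ell-1$ on $[p,2^*]$.

The set $\M$ is closed, bounded and symmetric. The odd map
\[
\pi:W\setminus\set0\to\M,\qquad\pi(v)=v_{1/\I(v)},
\]
is continuous. Indeed, if $v_n\to v\neq0$, then $\pi(v_n)\to\pi(v)$ in $L^{2^*}$, since
dilations act continuously on that space. All these functions have $\I=1$, so Proposition
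\ref{compact} gives convergence in $W$.

For $\Lambda>0$ let $\M^\Lambda=\set{u\in\M:F_p(u)\geq1/\Lambda}$. By \eqref{lambdak} and
\ref{i1},
\begin{equation}\label{jump}
i(\M^\Lambda)<k\quad\text{if }\Lambda<\lambda_k,\qquad
i(\M^\Lambda)\geq k\quad\text{if }\Lambda>\lambda_k.
\end{equation}

\begin{lemma}\label{eigen}
We have $0<\lambda_k<\infty$ and $\lambda_k\to\infty$. Moreover, $\inf_{\M^\Lambda}F_\ell>0$
for all $\Lambda>0$ and $\ell\in[p,2^*]$.
\end{lemma}

\begin{proof}
Since $F_p$ is bounded on $\M$, we have $\lambda_k>0$. The image under $\pi$ of the unit sphere
of a $k$-dimensional space of radial test functions is compact and has index at least $k$, so
$\lambda_k<\infty$.

The closure of $\M^\Lambda$ in $L^p$ is compact and does not contain $0$. Hence some finite
number $n$ of continuous linear functionals on $L^p$ have no common zero on it. They give an odd
continuous map $\M^\Lambda\to S^{n-1}$, so $\lambda_{n+1}\geq\Lambda$ by \eqref{jump}. Thus
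$\lambda_k\to\infty$.

Finally, if $u_n\in\M^\Lambda$ and $F_\ell(u_n)\to0$, then the limit in Proposition
\ref{compact} is $0$. This contradicts $F_p(u_n)\geq1/\Lambda$.
\end{proof}

\subsection{The reduced energy and the inverse iteration}

Fix $\lambda\in\R$, $\eta\geq0$ and $r\in(p,2^*)$. Choose $\kappa\geq0$ with
$\lambda+\kappa>0$, and write $\Phi$ as a difference of convex functionals:
\[
\Phi=\A-\sum_\ell\omega_\ell F_\ell,\qquad\A=\I+\kappa F_p,\qquad
(\omega_p,\omega_r,\omega_{2^*})=(\lambda+\kappa,\eta,1).
\]
Here and below, sums run over $\ell\in\set{p,r,2^*}$, and $t^{\theta_p}=1$ also for $t=0$.
For $u\in W\setminus\set0$, the function
\[
t\mapsto\Phi(u_t)=t\,\A(u)-\sum_\ell\omega_\ell\,t^{1+\theta_\ell}F_\ell(u)
\]
is strictly concave on $[0,\infty)$ and tends to $-\infty$. Its maximum point $t(u)$ is the
unique solution $t\geq0$ of
\begin{equation}\label{tu}
\sum_{\ell\neq p}(1+\theta_\ell)\,\omega_\ell\,t^{\theta_\ell}F_\ell(u)
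=\big(\I(u)-\lambda F_p(u)\big)^+.
\end{equation}
The left-hand side is continuous in $(t,u)$ and increases strictly from $0$ to $\infty$ in $t$,
so $t(u)$ is continuous. Hence the {\sl reduced energy}
\[
E(u)=\max_{t\geq0}\Phi(u_t)\geq0
\]
is continuous. It is also even, and $E\circ\pi=E$. With $t=t(u)$, equation \eqref{tu} gives
\begin{gather}
\A(u)\leq\sum_\ell(1+\theta_\ell)\,\omega_\ell\,t^{\theta_\ell}F_\ell(u),\label{E1}\\
\frac1N|u_t|_{2^*}^{2^*}\leq\sum_\ell\theta_\ell\,\omega_\ell F_\ell(u_t)=E(u)\leq t\,\A(u).
\label{E2}
\end{gather}

For $u\in\M$ we define $L_u\in W^*$ by
\[
L_u(v)=\sum_\ell\omega_\ell\,t(u)^{\theta_\ell}\om|u|^{\ell-2}uv\,dx.
\]
The map $u\mapsto L_u$ is odd and continuous, and it is bounded on any set on which $t(u)$ is
bounded.

\begin{lemma}\label{T}
For each $u\in\M$, the functional $\A-L_u$ has a unique minimizer $Tu$ on $W$. The map
$T:\M\to W\setminus\set0$ is odd and continuous, and $\|Tu\|\leq1+C\|L_u\|_{W^*}$.
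\end{lemma}

\begin{proof}
We have $L_u(u)>0$ and $\A(\eps u)\leq\eps^2\A(u)$ for $0<\eps<1$, so the infimum is negative.
By \eqref{norm}, the infimum is finite, and $\A(v)\leq L_u(v)$ implies
$\|v\|\leq1+C\|L_u\|_{W^*}$.

A minimizing sequence $(v_n)$ is therefore bounded. Along a subsequence it converges to some $v$
as in Proposition \ref{compact}, and then $F_p(v_n)\to F_p(v)$ and $L_u(v_n)\to L_u(v)$. By
\eqref{BL}, $v$ is a minimizer and $v_n\to v$ in $W$. The minimizer is unique by strict
convexity. So $T$ is well defined, odd and nowhere zero, and every minimizing sequence converges
to $Tu$.

If $u_n\to u$ in $\M$, then $L_{u_n}\to L_u$ and $(Tu_n)$ is bounded. Hence $(Tu_n)$ is a
minimizing sequence for $\A-L_u$, and $Tu_n\to Tu$.
\end{proof}

We measure the gain of one step by
\[
d(u)=(\A-L_u)(u)-(\A-L_u)(Tu)\geq0.
\]
The following inequality is the heart of the proof.

\begin{lemma}[Descent]\label{descent}
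For all $u\in\M$ we have $E(Tu)\leq E(u)-t(Tu)\,d(u)$.
\end{lemma}

\begin{proof}
Let $v=Tu$, $t=t(u)$ and $\tau=t(v)$. Fix $\ell\in\set{p,r,2^*}$ and write
$\theta=\theta_\ell$. The arithmetic--geometric mean inequality with the weights $1/\ell$,
$\theta/\ell$ and $(\ell-1-\theta)/\ell$ gives
\[
\tau t^\theta|u|^{\ell-1}|v|\leq\frac1\ell\,\tau^{1+\theta}|v|^\ell
+\frac\theta\ell\,t^{1+\theta}|u|^\ell+\frac{\ell-1-\theta}\ell\,\tau t^\theta|u|^\ell.
\]
We subtract $\tau t^\theta|u|^\ell$ and integrate to get
\[
\tau t^\theta\om|u|^{\ell-2}u(v-u)\,dx\leq F_\ell(v_\tau)+\theta F_\ell(u_t)
-\tau(1+\theta)t^\theta F_\ell(u).
\]
Multiplying by $\omega_\ell$, summing, and using \eqref{E1} and \eqref{E2}, we obtain
\[
\tau L_u(v-u)\leq\sum_\ell\omega_\ell F_\ell(v_\tau)+E(u)-\tau\A(u).
\]
Hence
\[
E(v)=\tau\A(v)-\sum_\ell\omega_\ell F_\ell(v_\tau)
\leq E(u)+\tau\big(\A(v)-\A(u)-L_u(v-u)\big)=E(u)-\tau d(u).\qedhere
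\]
\end{proof}

\subsection{Stationary points and solutions}

\begin{lemma}\label{solution}
If $u\in\M$ and $E(Tu)=E(u)>0$, then $Tu=u$, and $w=u_{t(u)}$ is a radial solution of
\eqref{eq} with $\Phi(w)=E(u)$ and $\pi(w)=u$.
\end{lemma}

\begin{proof}
By \eqref{E2}, both $t=t(u)$ and $t(Tu)$ are positive. Lemma \ref{descent} gives $d(u)=0$, so
$Tu=u$. For $v\in W$, a change of variables shows that
\[
\A(v_t)-\sum_\ell\omega_\ell\om|w|^{\ell-2}w\,v_t\,dx=t\,(\A-L_u)(v).
\]
Hence $w$ minimizes $v\mapsto\A(v)-\sum_\ell\omega_\ell\int|w|^{\ell-2}wv\,dx$ on $W$.

Let $v\in\X$, $z=|w|+|v|\in\X$ and $q=q(\beta)$. For $|\eps|\leq1$, the derivative in $\eps$ of
$|w+\eps v|^q(x)\,|w+\eps v|^q(y)$ is bounded by $2q\,z(x)^qz(y)^q$. Since $\Hn(z)<\infty$, we
may differentiate $\Hn(w+\eps v)$ under the integral sign, and the resulting integral converges
absolutely. For $v\in W$, the minimality of $w$ thus gives
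\begin{multline}\label{weak}
\om\nabla w\cdot\nabla v\,dx+\int_{(0,N)}\om\big(I_\beta\star|w|^q\big)|w|^{q-2}wv\,dx\,d\mu\\
=\om\big(\lambda|w|^{p-2}+\eta|w|^{r-2}+|w|^{2^*-2}\big)wv\,dx.
\end{multline}

For a general $v\in\X$, let $\bar v(x)=\int_{O(N)}v(Rx)\,dR$ be its spherical mean. Jensen's
inequality gives
\[
|\nabla\bar v|^2\leq\overline{|\nabla v|^2},\qquad
\big(I_{\beta/2}\star|\bar v|^q\big)^2\leq\overline{\big(I_{\beta/2}\star|v|^q\big)^2}.
\]
So $\bar v\in W$, and likewise $\overline{|v|}\in W$. The latter shows that the right-hand side
of \eqref{weak} converges absolutely. Since $w$ and $I_\beta\star|w|^q$ are radial, Fubini's
theorem shows that no term of \eqref{weak} changes when $v$ is replaced by $\bar v$. Therefore
\eqref{weak} holds for all $v\in\X$. The identities $\Phi(w)=E(u)$ and $\pi(w)=u$ hold by
definition.
\end{proof}

\subsection{A local compactness condition}

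Let $S>0$ be a constant such that $S|v|_{2^*}^2\leq|\nabla v|_2^2$ on $\D^{1,2}$, and put
\[
c^*=\frac1N\Big(\frac S2\Big)^{N/2}.
\]
This is below the usual threshold, but any positive number independent of $\lambda$ and $\eta$
serves our purpose.

\begin{lemma}\label{PS}
If $0<c<c^*$, then every sequence $(u_n)\subset\M$ with $E(u_n)\to c$ and $E(Tu_n)\to c$ has a
subsequence that converges in $W$.
\end{lemma}

\begin{proof}
Pass to a subsequence as in Proposition \ref{compact}, with limit $u$. Put $w_n=u_n-u$,
$t_n=t(u_n)$ and $\theta=\theta_{2^*}$. Raising \eqref{E2} to the power $2/N$ gives
\begin{equation}\label{small}
t_n^\theta\,|u_n|_{2^*}^{2^*-2}\leq\big(NE(u_n)\big)^{2/N}.
\end{equation}

{\it Step 1: $(t_n)$ is bounded.} Otherwise $|u_n|_{2^*}\to0$ along a subsequence, by
\eqref{small}. Then $u=0$, and $F_\ell(u_n)\to0$ for $\ell=p,r,2^*$. Consequently
$E(u_n)\geq\Phi((u_n)_\tau)\to\tau$ for every $\tau>0$, which is impossible.

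{\it Step 2: $d(u_n)\to0$.} By Step 1 and Lemma \ref{T}, $(Tu_n)$ is bounded. Since
$E(Tu_n)\leq t(Tu_n)\,\A(Tu_n)$ and $c>0$, we have $\liminf t(Tu_n)>0$. The claim follows from
Lemma \ref{descent}.

{\it Step 3: strong convergence.} By Step 2,
$(\A-L_{u_n})(u_n)\leq(\A-L_{u_n})(u)+o(1)$. Since $w_n\to0$ in $L^p$ and in $L^r$, this reads
\[
\I(u_n)-\I(u)\leq t_n^\theta\om|u_n|^{2^*-2}u_nw_n\,dx+o(1).
\]
The functions $|u_n|^{2^*-2}w_n$ are bounded in the dual of $L^{2^*}$ and tend to zero almost
everywhere, hence weakly. So $\int|u_n|^{2^*-2}w_nu\,dx\to0$, and we may replace $u_nw_n$ by
$w_n^2$ in the last integral. The inequalities of H\"older and Sobolev, with \eqref{small} and
\eqref{BL}, now give
\[
\frac12|\nabla w_n|_2^2+2\Hn(w_n/2)\leq\frac{(Nc)^{2/N}}S\,|\nabla w_n|_2^2+o(1).
\]
The coefficient on the right is less than $1/2$. Hence $\I(w_n/2)\to0$, that is, $u_n\to u$
in $W$.
\end{proof}

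\subsection{Proofs of the main results}

Let $c_j$ be the levels \eqref{cj} of the reduced energy on $\M$. Recall that
\begin{equation}\label{fiber}
\Phi(u_t)=t\big(1-\lambda F_p(u)\big)-\eta\,t^{1+\theta_r}F_r(u)-t^{\frac N{N-2}}F_{2^*}(u),
\qquad u\in\M.
\end{equation}

\begin{proposition}\label{main}
Suppose that $\lambda<\lambda_k$, and that $\sup_{\M^\Lambda}E<c^*$ for some
$\Lambda>\lambda_{k+m-1}$. Then \eqref{eq} has at least $m$ distinct pairs of radial solutions
with energies in $(0,\sup_{\M^\Lambda}E]$.
\end{proposition}

\begin{proof}
By \eqref{jump}, $c_{k+m-1}\leq\sup_{\M^\Lambda}E<c^*$. Next choose
$\Lambda_0\in(\lambda^+,\lambda_k)$. On $\M\setminus\M^{\Lambda_0}$ we have
$1-\lambda F_p\geq1-\lambda^+/\Lambda_0>0$, while $F_r$ and $F_{2^*}$ are bounded. Fixing a
small $t$ in \eqref{fiber}, we see that $E$ is bounded below on this set by some $e>0$. Thus
$E^c\subset\M^{\Lambda_0}$ for $c<e$, and \eqref{jump} gives $c_k\geq e>0$.

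By Lemmas \ref{T}, \ref{descent} and \ref{PS}, Proposition \ref{LS} applies to $D=\pi\circ T$.
It gives $m$ distinct pairs $\pm u\in\M$ with $E(Tu)=E(u)\in[c_k,c_{k+m-1}]$. By Lemma
\ref{solution}, the corresponding functions $\pm u_{t(u)}$ are solutions with these energies.
They are distinct because $\pi(u_{t(u)})=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{eigen} we can fix $k$ with $\lambda<\lambda_k$ and $\Lambda>\lambda_{k+m-1}$, and
$F_r\geq\nu>0$ on $\M^\Lambda$. By \eqref{fiber},
\[
\sup_{\M^\Lambda}E\leq\max_{t\geq0}\big(Ct-\eta\nu\,t^{1+\theta_r}\big)=C'\eta^{-1/\theta_r},
\]
with constants independent of $\eta$. This is less than $c^*$ for all large $\eta$, and
Proposition \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $0<\delta<\lambda_k$, $\lambda\in(\lambda_k-\delta,\lambda_k)$ and
$\Lambda=\lambda_k+\delta>\lambda_{k+m-1}$. On $\M^\Lambda$ we have
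$1-\lambda F_p\leq1-\lambda/\Lambda\leq2\delta/\lambda_k$. Since
$\M^\Lambda\subset\M^{2\lambda_k}$, Lemma \ref{eigen} gives $F_{2^*}\geq\nu>0$ there, with
$\nu$ independent of $\delta$ and $\lambda$. By \eqref{fiber},
\[
\sup_{\M^\Lambda}E\leq\max_{t\geq0}\Big(\frac{2\delta}{\lambda_k}\,t-\nu\,t^{\frac N{N-2}}\Big)
=C\delta^{N/2}.
\]
We fix $\delta=\delta_k$ so small that this is less than $c^*$, and apply Proposition
\ref{main}.
\end{proof}

\begin{remark}
Only \ref{i1}--\ref{i3} were used, and the Krasnosel'skii genus has these properties too. So
Theorem \ref{th1} requires no topology beyond the Borsuk--Ulam theorem, and Theorem \ref{th2}
also holds when the $\lambda_k$ are defined by the genus.
\end{remark}

\begin{remark}
We did not use the fact that the $\lambda_k$ are eigenvalues, but it follows from the proof.
Take $\eta=\kappa=0$ and $m=1$, and let $\lambda\nearrow\lambda_k$ along a sequence. We obtain
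$u_n\in\M$ that minimize $\I-L_{u_n}$ and satisfy $E(u_n)\to0$. Let $u$ be a limit as in
Proposition \ref{compact}. By \eqref{small}, the critical part of $L_{u_n}$ tends to zero in
$W^*$, so
\[
1-\lambda_k|u|_p^p\leq\I(v)-\lambda_k\om|u|^{p-2}uv\,dx\qquad\text{for all }v\in W.
\]
Taking $v=u$ and using \eqref{BL}, we get $\I(u)=1$. So $u\neq0$, and $u$ minimizes the
right-hand side. As in Lemma \ref{solution}, $u$ solves \eqref{eq} with its right-hand side
replaced by $\lambda_k|u|^{p-2}u$.
\end{remark}

\section{Appendix: the full range of radial embeddings}

Lemma \ref{radial} also gives the embedding theorem \cite[Theorem 1.1]{MaPe}, which was not
needed above. Here we assume only \ref{A1} and $\gamma>0$, and we put
\[
q_{\rm rad}^\beta=\frac{2\big(2q(\beta)(N-1)+N-\beta\big)}{3N+\beta-4}.
\]
The continuous embedding at the endpoint $\ell=2^*$ is Sobolev's inequality, so it remains to
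prove the following.

\begin{proposition}
If $\alpha$ is in the support of $\mu$ and $\ell$ lies strictly between $q_{\rm rad}^\alpha$
and $2^*$, then $W$ is compactly embedded in $L^\ell$.
\end{proposition}

\begin{proof}
Let $(u_n)$ be bounded in $W$. The values of $\beta$ for which $\ell$ lies strictly between
$q_{\rm rad}^\beta$ and $2^*$ form a neighborhood of $\alpha$, which has positive $\mu$-measure.
By Fatou's lemma we can fix such a $\beta$ and a subsequence along which $\rho_\beta(u_n)$ is
bounded. We may also assume that $(u_n)$ converges almost everywhere. In the notation of Lemma
\ref{radial}, $q_{\rm rad}^\beta=q+\frac{N-\beta}{2\sigma}>q$, and the power of $R$ there equals
$\sigma(q_{\rm rad}^\beta-\ell)$.

If $q_{\rm rad}^\beta<\ell<2^*$, this power is negative. So the tails of $(u_n)$ are uniformly
small in $L^\ell$, and Rellich's theorem completes the proof.

If $2^*<\ell<q_{\rm rad}^\beta$, choose $\ell_0$ with
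$\max\set{\ell,q}<\ell_0<q_{\rm rad}^\beta$. Summing over the dyadic annuli inside a ball $B_R$
shows that $(u_n)$ is bounded in $L^{\ell_0}(B_R)$. It therefore converges in $L^\ell(B_R)$ by
Vitali's theorem. Finally, the pointwise bound gives
$\int_{|x|\geq R}|u_n|^\ell dx\leq CR^{-\sigma(\ell-2^*)}|u_n|_{2^*}^{2^*}$, so the tails are
again uniformly small.
\end{proof}

\end{document}
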